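# Duality for the condensed Weil-étale cohomology of $p$-adic analytic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an integral arithmetic duality theorem for every smooth analytic curve without boundary over a $p$-adic field. The condensed Weil-étale cohomology of $\mathbb G_m$, or of any torus, is the $\mathbb Z$-linear dual of the compactly supported cohomology of the dual torus. The dualities of Tate, Lichtenbaum and Artusa are thus global sections of a duality which is local for the analytic topology. As an application, we compute the Brauer group of an arbitrary such curve and show that it satisfies the Hasse principle with respect to classical points.

## 1 Introduction

Let $F$ be a finite extension of $\mathbb Q_p$. For a smooth projective curve $C$ over $F$, Lichtenbaum [Lic] deduced from Tate's duality that evaluation at closed points gives a non-degenerate pairing
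$$\mathrm{Br}(C)\times \mathrm{Pic}(C)\to \mathbb Q/\mathbb Z. \tag{1.1}$$
Like Tate's pairing for lattices and tori, it becomes perfect only after a profinite completion. Artusa [Art1] removed the completion from Tate's theorem by passing to the Weil group and to condensed abelian groups.

One would like such dualities to be local on the underlying analytic space, as Poincaré duality is on a manifold. This forces us to consider curves which are not algebraic, such as discs, annuli and the coverings of Drinfeld's half-plane. Their cohomology modulo $p$ is infinite. Already for the open disc, the groups which occur are neither locally compact nor of finite ranks.

In this paper we prove the local statement in dimension one. To an analytic curve $X$ we attach complexes of condensed abelian groups $R\Gamma(X_W,-)$ and $R\Gamma_c(X_W,-)$. We define a condensed version $\mathbb G$ of the sheaf of invertible functions, and a trace map with values in $\mathbb Z$. The main result is the following.

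**Theorem 4.4.** *Let $X$ be a smooth analytic curve without boundary over $F$. Let $M$ be a bounded complex of étale sheaves on $X$ whose cohomology sheaves are locally constant and finitely generated, and put $M^*=R\mathcal Hom(M,\mathbb Z)$. Then the cup product and the trace induce an equivalence*
$$R\Gamma(X_W,M^*\otimes^L\mathbb G)\xrightarrow{\ \sim\ }R\underline{\mathrm{Hom}}\big(R\Gamma_c(X_W,M\otimes^L\mathbb G),\,\mathbb Z[-2]\big).$$

There is no condition on the reduction, the genus or the ends of $X$, and the monodromy of $M$ may be infinite. On profinite groups and on discrete torsion groups, $\mathbb Z$-linear duality is a shift of Pontryagin duality. The theorem therefore has concrete consequences. Let $\mathrm{Br}(X)=H^2_{\text{ét}}(X,\mathbb G_m)$, and let $\mathrm{Pic}_c(X)$ be the condensed group of line bundles trivialised outside a compact subset.

**Corollary 4.7.** *Suppose that $X$ is connected and not proper.*

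1. *Evaluation at classical points induces an isomorphism $\mathrm{Br}(X)\cong\mathrm{Hom}(\mathrm{Pic}_c(X),\mathbb Q/\mathbb Z)$. A Brauer class which vanishes at every classical point is zero.*
2. *The compact group of analytic functions of absolute value $1$ on $X$ is the Pontryagin dual of the discrete group $H^3_c(X_W,\mathbb G)$.*

For example, the Brauer group of the analytic affine line is the direct sum of $\mathbb Q/\mathbb Z$ and the space of entire functions vanishing at $0$ (Example 4.9).

### 1.1 Outline of this article

In Section 2 we define the cohomology and construct the trace. Traces modulo $n$ are classical, and together they give a trace with values in $\hat{\mathbb Z}$. We show that on $\mathbb G\otimes^L\mathbb G$ this trace lifts uniquely to $\mathbb Z$ (Proposition 2.6). No motivic complex of weight two is needed.

In Section 3 we compute the cohomology of proper curves and of closed discs. The main point is the following.

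**Proposition 3.3.** *Let $Z\subset\mathbb P^1$ be a closed disc centred at $0$, with complement $D$. Then $\mathrm{Br}(Z)/\mathrm{Br}(F)$ is the Pontryagin dual of the profinite group $\mathcal O(D)^\times/F^\times$.*

In Section 4 we prove duality for proper curves and for open discs. The general case follows by exhausting $X$, by finite étale descent, and by gluing discs to the ends.

### 1.2 Relation to previous work

For a point and a lattice, the duality theorem of [Art1] reads as follows (see [Art2] for this formulation). It improves a one-sided theorem of Karpuk [Kar1]. Here $L$ is the completed maximal unramified extension of $F$.

**Theorem A** (Artusa). *For a Galois lattice $M$, the condensed cohomology complexes of the Weil group $W_F$ with coefficients in $M$ and in $M^*\otimes\overline L^\times$ are in perfect duality, with values in $\mathbb Z[-1]$.*

Suzuki [Suz1] and Artusa [Art2] prove the analogue for $1$-motives, and Karpuk [Kar2] studies proper curves without topologies. The case of Theorem 4.4 in which $X$ is proper and $M=\mathbb Z$ is essentially contained in these works. Scheiderer and van Hamel [SvH] treat the étale cohomology of tori over open algebraic curves. Geisser and Morin [GM] conjecture a Pontryagin duality for smooth proper varieties. They prove it in the two extreme weights for curves, and in higher dimension under a hypothesis on the special fibre. All these results concern algebraic objects.

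For analytic curves, the closest result has rational coefficients.

**Theorem B** (Colmez–Gilles–Nizioł [CGN]). *For a smooth Stein curve $X$ over $F$, the groups $H^q_{\text{proét}}(X,\mathbb Q_p(j))$ and $H^{4-q}_{\text{proét},c}(X,\mathbb Q_p(2-j))$ are in perfect duality.*

See [CN, LNRZ] for its extensions to higher dimension. Theorem B sees neither lattices nor torsion. Our proof does not use it, nor any $p$-adic Hodge theory.

Proposition 3.3 is a close relative of the dualities of Kato [Kat], Saito [Sai] and Suzuki [Suz2] for two-dimensional local fields and rings. We deduce it from a theorem of Bright and Newton [BN], which refines work of Saito and Sato [SS]. The passage from finite to integral coefficients in Proposition 4.2 follows the idea of [Art1, §4.3].

Our result has two limits. It concerns dimension one and weight one, so it does not settle the conjecture of [GM] in higher dimension. Also, for non-proper $X$ we do not claim that $R\Gamma_c$ is the *derived* dual of $R\Gamma$.

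### 1.3 Set-theoretical conventions and notation

We write $k$ for the residue field of $F$, $\varphi$ for the Frobenius of $L$, and $v$ for the normalised valuation of $L$. Compatibilities between cup products and boundary maps are stated up to universal signs.

Condensed sets are $\kappa$-condensed, with $\kappa$ as in [Art1]. The letter $S$ denotes an extremally disconnected set, and $A^\vee$ is the Pontryagin dual of $A$. For a complex $K$ of condensed groups we put
$$K^D=R\underline{\mathrm{Hom}}(K,\mathbb Z[-2]).$$
We use the following facts, for which see [Sch, Lecture IV] and [Art1, §2.2].

- If $A$ is discrete, then $\underline{\mathrm{Ext}}^i(A,\mathbb Z)=0$ for $i\ge2$, and $\underline{\mathrm{Ext}}^1(A,\mathbb Z)$ is a quotient of $A^\vee$.
- If $A$ is profinite or discrete torsion, then $R\underline{\mathrm{Hom}}(A,\mathbb Z)=A^\vee[-1]$.
- Subobjects, quotients and extensions of discrete groups are discrete.
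- The functor $\lim^1$ vanishes on towers of profinite groups and on surjective towers of discrete groups.

Analytic spaces are those of Berkovich. A *curve* is a separated smooth $F$-analytic space of pure dimension one which is countable at infinity. Smoothness includes the absence of boundary. Open subsets of curves are again curves, since $F$ has a countable dense subfield. Affinoid means strictly affinoid. A compact subset of a curve is *small* if it contains no connected component.

We recall some geometry from [Ber1, FM, vdP]. Proper curves are projective. A small compact subset has a basis of affinoid neighbourhoods. Each such neighbourhood $V$ is an affinoid domain in a smooth projective curve, and the rational functions with poles outside $V$ are dense in $\mathcal O(V)$. Every point has a basis of open neighbourhoods whose boundary is a finite set of points of type 2.

We also recall some étale cohomology from [Ber2]. The topological space of a curve has cohomological dimension at most $1$. Let $\varepsilon$ be the projection from the étale site to this space. The stalks of $R^q\varepsilon_*$ are Galois cohomology groups of the fields $\mathcal H(x)$, whose cohomological dimension exceeds that of the ground field by at most $1$. For torsion coefficients:

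- GAGA holds for proper curves;
- an affinoid domain has the same cohomology as its germ;
- over a completed algebraic extension, the cohomology of a compact set is the colimit over the finite subextensions.

## 2 Condensed cohomology of analytic curves

### 2.1 Weil-étale cohomology

Let $X$ be a curve. A *Weil sheaf* on $X$ is a $\varphi$-equivariant sheaf of condensed abelian groups on the étale site of $X_L$. An étale sheaf $A$ on $X$ defines the *discrete* Weil sheaf $S\mapsto A\otimes C(S,\mathbb Z)$.

Let $\mathcal A$ be a bounded complex of Weil sheaves and let $U\subset X$ be open. We write $R\Gamma(U_L,\mathcal A)$ for the condensed complex $S\mapsto R\Gamma(U_L,\mathcal A(S))$, and we set
$$R\Gamma(U_W,\mathcal A)=\mathrm{fib}\big(1-\varphi:R\Gamma(U_L,\mathcal A)\to R\Gamma(U_L,\mathcal A)\big).$$
For $Z\subset X$ compact, omitting the coefficients, we put
$$R\Gamma(Z_W)=\varinjlim_{U\supset Z}R\Gamma(U_W),\qquad R\Gamma_Z(X_W)=\mathrm{fib}\big(R\Gamma(X_W)\to R\Gamma((X\setminus Z)_W)\big),$$
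$$R\Gamma_c(X_W)=\varinjlim_ZR\Gamma_Z(X_W).$$
The same definitions apply with $L$ in place of $W$.

The functor $U\mapsto R\Gamma(U_W)$ is a sheaf on the locally compact space $X$. Hence $R\Gamma$ and $R\Gamma_c$ satisfy Mayer–Vietoris, and they turn increasing unions into limits and colimits respectively. There is also a fibre sequence
$$R\Gamma_c((X\setminus Z)_W)\to R\Gamma_c(X_W)\to R\Gamma(Z_W). \tag{2.1}$$

**Lemma 2.1.**

1. *The functors $R\Gamma(Z_L,-)$ and $R\Gamma_c(X_L,-)$ commute with filtered colimits of sheaves. They send discrete sheaves to discrete complexes.*
2. *On sheaves of $\mathbb Q$-vector spaces they are computed on the topological space $X_L$, and they vanish in degrees $>1$.*
3. *For a torsion étale sheaf on $X$, the underlying complexes of the Weil-étale cohomologies above are the corresponding étale cohomologies of $X$.*

*Proof.* Galois cohomology commutes with filtered colimits and is torsion in positive degrees. Compactly supported cohomology of a locally compact space also commutes with filtered colimits. This gives (1) and (2).

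For (3) it suffices to treat $R\Gamma(Z_W)$. The complex $R\Gamma(Z_L)$ is the colimit of the $R\Gamma(Z_{F'})$ for $F'/F$ finite unramified, and $\mathbb Z$ and $\hat{\mathbb Z}$ have the same cohomology on discrete torsion modules. ∎

**Remark 2.2.** A curve over a finite extension $F'$ of $F$ is also a curve over $F$. By Shapiro's lemma, its Weil-étale cohomology is the same from both points of view.

### 2.2 The sheaf $\mathbb G$

For $V$ étale over $X_L$, give $\mathcal O(V)$ the topology of uniform convergence on compact sets. We define Weil sheaves by
$$\mathbb O(S)(V)=\mathrm{Cont}(S,\mathcal O(V)),\qquad \mathbb G=\mathbb O^\times.$$
They contain the discrete subsheaves $\mathbb O^\delta$ and $\mathbb G^\delta$ generated by the locally constant maps on $S$.

The same definitions make sense for the point $\mathcal M(F)$. They give a complex $E$ with $H^0(E)=F^\times$, $H^1(E)=\mathbb Z$ and no other cohomology [Art1, §§3.1–3.2].

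**Lemma 2.3.** *The exponential induces an isomorphism $\mathbb O/\mathbb O^\delta\cong\mathbb G/\mathbb G^\delta$. Consequently $\mathbb G\otimes^L\mathbb Z/n=\mu_n[1]$ for all $n\geq 1$.*

*Proof.* Locally on $V$, a section of $\mathbb O(S)$ differs from a locally constant one by a section of norm at most $|p^2|$. Likewise, a section of $\mathbb G(S)$ is a locally constant one times a section within $|p^2|$ of $1$. On such sections $\exp$ and $\log$ are mutually inverse.

Thus $\mathbb G/\mathbb G^\delta$ is uniquely divisible, and the last claim follows from the Kummer sequence. ∎

**Proposition 2.4.** *Let $Z\subset X$ be small, and let $V$ run through its affinoid neighbourhoods.*

1. *We have $H^0(Z_L,\mathbb G)=\varinjlim\mathcal O(V_L)^\times$. For $q\ge1$ the group $H^q(Z_L,\mathbb G)$ is discrete and torsion.*
2. *The group $H^q(Z_W,\mathbb G)$ is discrete for $q\ge1$, countable for $q=1$, and torsion for $q\ge2$.*
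3. *The groups $\mathrm{Pic}(V)$ are finite.*

*Proof.* By Lemma 2.1(2), $R\Gamma(Z_L,\mathbb O)$ is a Čech cohomology. It is therefore the colimit of the Čech complexes of finite affinoid coverings of the $V_L$ whose interiors cover $Z_L$.

By Tate's acyclicity theorem, these complexes are resolutions of $\mathcal O(V_L)$ by Banach spaces. They split continuously because $L$ is discretely valued. Hence $\mathbb O$, $\mathbb O^\delta$ and their quotient have no higher cohomology on $Z_L$, and $H^0(\mathbb G)$ surjects onto $H^0(\mathbb O/\mathbb O^\delta)$. By Lemma 2.3, $H^q(Z_L,\mathbb G)=H^q(Z_L,\mathbb G^\delta)$ is discrete for $q\ge1$. It is torsion for $q\ge2$ by Lemma 2.1.

Embed $V$ in a smooth projective curve $C$ with Jacobian $J$. The map $\mathrm{Pic}(C_L)\to\mathrm{Pic}(V_L)$ is onto and kills the classical points outside $V_L$. These points meet every component, and the subgroup they generate contains an open subgroup of $J(L)$.

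The compact groups $J(F')$, for $F'/F$ finite unramified, have dense union in $J(L)$. So the quotient of $J(L)$ by an open subgroup is countable and torsion, and hence so is $\mathrm{Pic}(V_L)$. This proves (1). The same argument over $F$ gives (3), since $J(F)$ is compact.

Finally, $1-\varphi:\mathcal O_L\to\mathcal O_L$ has a continuous $\mathcal O_F$-linear section. Hence $1-\varphi$ is an epimorphism on $\exp(\Lambda\hat\otimes\mathcal O_L)$, for a sufficiently small lattice $\Lambda\subset\mathcal O(V)$. This is an open subgroup of the separable group $\mathcal O(V_L)^\times$. So the cokernel of $1-\varphi$ on $H^0(Z_L,\mathbb G)$ is discrete and countable, and (2) follows. ∎

**Corollary 2.5.** *For every curve $X$, the group $H^q_c(X_W,\mathbb G)$ is discrete for $q\ge2$ and torsion for $q\ge3$.*

*Proof.* If $X$ is proper, cover it by two small compact sets and use Mayer–Vietoris. For an open subset of a proper curve which meets every component, use (2.1). Any curve is an increasing union of curves of this kind. The torsion statement follows from Lemma 2.1. ∎

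### 2.3 The trace map

Put $\mathbb T=\mathbb G\otimes^L\mathbb G$, so that $\mathbb T\otimes^L\mathbb Z/n=\mu_n^{\otimes2}[2]$.

Berkovich's trace $H^2_c(X_{\mathbb C_p},\mu_n)\to\mathbb Z/n$ exists for every $n$, because $F$ has characteristic zero [Ber2, §§6.2, 7.2]. Since $L$ has cohomological dimension one, $R\Gamma_c(X_W,\mu_n^{\otimes2})$ lies in degrees $\le4$, and we obtain
$$t_n:H^4_c(X_W,\mu_n^{\otimes2})=H^3_c(X_L,\mu_n^{\otimes2})_\varphi\to H^1(L,\mu_n)_\varphi\xrightarrow{\ v\ }\mathbb Z/n.$$

This is the usual arithmetic trace. It is compatible with open immersions, with finite étale maps and with Remark 2.2. Its composite with the Gysin map of a classical point of $X$ is the invariant map of local class field theory. For a classical point $y$ of $X_L$, the corresponding composite is $v\circ N_{y/L}$. The maps $t_n$ assemble to
$$\hat t:R\Gamma_c(X_W,\mathbb T)\to\hat{\mathbb Z}[-2].$$

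**Proposition 2.6.** *The map $\hat t$ has a lift $\mathrm{tr}_X:R\Gamma_c(X_W,\mathbb T)\to\mathbb Z[-2]$, and the space of lifts is contractible. In particular, $\mathrm{tr}_X$ is compatible with open immersions, with finite étale maps and with Remark 2.2.*

*Proof.* The condensed group $\hat{\mathbb Z}/\mathbb Z$ is uniquely divisible, and $R\Gamma_c(X_W,\mathbb T)\otimes\mathbb Q$ lies in degrees $\le2$ by Lemma 2.1. So the space of maps $R\Gamma_c(X_W,\mathbb T)\to(\hat{\mathbb Z}/\mathbb Z)[-2]$ is the discrete set
$$\mathrm{Hom}\big(H^2_c(X_W,\mathbb T\otimes\mathbb Q),\hat{\mathbb Z}/\mathbb Z\big).$$
It suffices to show that the element defined by $\hat t$ vanishes. Every compact subset of $X$ has a neighbourhood which is open in a proper curve, so we may assume that $X=C$ is proper.

*Step 1: generators.* Fix $S$, and let $\mathcal A=\varepsilon_*(\mathbb T\otimes\mathbb Q)(S)$, a sheaf on the topological space $C_L$. The group $H^2(C_W,\mathbb T\otimes\mathbb Q)(S)$ is a quotient of $H^1(C_L,\mathcal A)$.

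Let $c\in H^1(C_L,\mathcal A)$. Choose an open covering $U_1,\dots,U_m$ of $C_L$ such that $c$ vanishes on each $\overline U_j$ and each $\partial U_j$ is a finite set of points of type 2. The open sets
$$U_j'=U_j\setminus\bigcup_{i<j}\overline U_i$$
are disjoint and their union has finite complement. Hence $c$ lifts to $\bigoplus_jH^1_c(U'_j,\mathcal A)$, and the $j$-th component of the lift dies in $H^1(\overline{U'_j},\mathcal A)$.

So $H^1(C_L,\mathcal A)$ is generated by the images of the boundary maps
$$\delta_U:\bigoplus_{x\in\partial U}\mathcal A_x\to H^1_c(U,\mathcal A),$$
where $\partial U$ is a finite set of points of type 2.

The stalk $\mathcal A_x$ consists of the Galois invariants of a geometric stalk. It is therefore spanned over $\mathbb Q$ by the transfers of products $f\cup g$, where $f,g$ are sections of $\mathbb G(S)$ on a finite étale cover of the germ at $x$. We must show that $\hat t$ sends the boundary of such a transfer to a locally constant function $S\to\mathbb Z$.

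*Step 2: integrality.* We work on the component of $C_L$ containing $x$. By Krasner's lemma, the cover comes from a place above $x$ of a finite extension $R$ of the function field. Let $A$ be the product of the multiplicative groups of the completions of $R$ at all places above $\partial U$. Define $\lambda:A\times A\to\hat{\mathbb Z}$ by
$$\lambda(f,g)\equiv t_n\big(\delta_U(\mathrm{cores}\{f,g\})\big)\pmod n,$$
where $\{f,g\}$ is the Galois symbol. This map is bimultiplicative. It is continuous because $n$-th powers form an open subgroup. Extending $f$ and $g$ by $1$ at the other places, the function we must study is $s\mapsto\lambda(f(s),g(s))$.

For $f,g\in R^\times$, let $\xi$ be the norm of $\{f,g\}$ in $K_2$ of the function field. It defines a class in $H^2(\overline U\setminus Y,\mu_n^{\otimes2})$ for a finite set $Y\subset U$ of classical points. Its boundary along $\partial U$ and its residues along $Y$ add up to zero in $H^3_c(U,\mu_n^{\otimes2})$. Therefore
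$$\lambda(f,g)=\pm\sum_{y\in Y}v\big(N_{y/L}\,\partial_y\xi\big)\in\mathbb Z, \tag{2.2}$$
where $\partial_y$ is the tame symbol.

Let $A^1\subset A$ be the open subgroup of principal units. It is $\ell$-divisible for $\ell\ne p$, so the $\ell$-adic component of $\lambda$ vanishes on $A^1\times A$ and on $A\times A^1$. By (2.2), $\lambda$ itself vanishes at the points of $R^\times\times R^\times$ in these two sets. By weak approximation and continuity, it vanishes on both sets.

Thus $\lambda$ factors through the discrete group $(A/A^1)^2$. Since $R^\times\to A/A^1$ is onto, $\lambda$ takes integer values. ∎

## 3 Cohomology of proper curves and of discs

### 3.1 The complex $R\Gamma(C_W,\mathbb G)$

**Proposition 3.1.** *Let $C$ be a proper connected curve with an $F$-point, and let $J$ be its Jacobian. Then*
$$H^q(C_W,\mathbb G)=\begin{cases}F^\times&q=0,\\ \mathbb Z^2\oplus J(F)&q=1,\\ \mathbb Z\oplus H^1(F,J)&q=2,\\ (\mathcal O_F^\times)^\vee&q=3,\\0&q\ge4.\end{cases}$$
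*Here $F^\times$ and $J(F)$ have their usual topologies, and the other groups are discrete.*

*Proof.* The analytic and algebraic groups $H^q(C_L,\mathbb G_m)$ agree. For $q\le1$ this is GAGA. For $q\ge2$ both are torsion and we use the Kummer sequence.

The rational point splits the geometric cohomology of $\mathbb G_m$ as $\overline L^\times\oplus(\mathbb Z\oplus J(\overline L))[-1]$. The cohomology groups of $W_F$ are:

- $F^\times,\ \mathbb Z$ for the module $\overline L^\times$ [Art1, §3];
- $\mathbb Z,\ \mathbb Z,\ (\mathcal O_F^\times)^\vee$ for the module $\mathbb Z$ [Art1, §3];
- $J(F),\ H^1(F,J)$ for the module $J(\overline L)$ [Kar2, Art2].

This gives the underlying groups. By Corollary 2.5, only the condensed structure on $H^1$ remains to be found.

Let $\mathfrak t=H^1(C,\mathcal O)$. The Čech complexes used in Proposition 2.4 now have finite-dimensional cohomology, so they again split. Hence $H^1(C_L,\mathbb O)=\mathfrak t_L$ with its usual topology, and Lemma 2.3 gives an exact sequence
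$$0\to\mathrm{Pic}(C_L)^\delta\to H^1(C_L,\mathbb G)\to\mathfrak t_L/\mathfrak t_L^\delta.$$

Choose a lattice $\Lambda\subset\mathfrak t$ with a basis represented by cocycles of very small norm. Exponentiating cocycles gives a $\varphi$-equivariant map $\Lambda\otimes\mathcal O_L\to H^1(C_L,\mathbb G)$. On underlying groups it is the exponential of $J$, so it is injective for $\Lambda$ small. It is an isomorphism modulo the discrete subobjects. So it is a monomorphism with discrete cokernel.

It follows that $H^1(C_L,\mathbb G)^\varphi$ is $\mathbb Z\oplus J(F)$ with its usual topology. Finally, the rational point gives $H^1(C_W,\mathbb G)=H^1(E)\oplus H^1(C_L,\mathbb G)^\varphi$. ∎

### 3.2 The Brauer group of a closed disc

Let $z$ and $T=1/z$ be coordinates on $\mathbb P^1$. For $r\in|\overline F^\times|$ put
$$Z=\{|z|\le r\},\qquad D=\mathbb P^1\setminus Z=\{|T|<1/r\}.$$
For an open disc, we write $P(-)$ for the group of invertible functions equal to $1$ at the centre. Thus
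$$P(D)=\Big\{1+\sum_{j\ge1}a_jT^j:\ a_j\in F,\ |a_j|\le r^j\Big\}.$$
This group is profinite, and the polynomials are dense in it.

Evaluation at the centre splits off $E$ from the cohomology of a disc. We write $\widetilde{R\Gamma}$ for the complementary summand. Similarly, $B(Z)$ denotes the kernel of $\mathrm{Br}(Z)\to\mathrm{Br}(F)$.

**Lemma 3.2.** *The complex $\widetilde{R\Gamma}(Z_W,\mathbb G)$ has cohomology only in degrees $0$ and $2$. These groups are $\varinjlim P(D')$, where $D'$ runs through the open discs $\{|z|<r'\}$ with $r'>r$, and the discrete group $B(Z)$.*

*If $F'/F$ is finite Galois with group $G$, corestriction gives $B(Z_{F'})_G\cong B(Z)$.*

*Proof.* Filter $P(D'_L)$ by powers of $z$. The graded pieces are fractional ideals of $\mathcal O_L$, on which $1-\varphi$ has a continuous section. So $1-\varphi$ is an epimorphism on $P(D'_L)$, with kernel $P(D')$. The Picard group of a closed disc is zero over any base field. This settles degrees $0$ and $1$.

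In degrees $q\ge2$, the reduced Weil-étale and étale cohomology groups of $\mathbb G_m$ are torsion. By the Kummer sequence, both equal the reduced part of $H^q(Z,\mathbb Q/\mathbb Z(1))$.

Over $\mathbb C_p$ the fields $\mathcal H(x)$ have cohomological dimension at most one. Hence $H^q(Z_{\mathbb C_p},\mathbb G_m)=0$ for $q\ge1$, and $H^q(Z_{\mathbb C_p},\mu_n)=0$ for $q\ge2$. It follows that $\varinjlim_{F'}H^q(Z_{F'},\mathbb G_m)=0$ for $q\ge1$.

So the reduced étale cohomology is $H^q(G_F,N)$ for the discrete module $N=\varinjlim_{F',D'}P(D'_{F'})$. The group $G_F$ has strict cohomological dimension $2$ [Ser, II.5.3]. This gives the vanishing for $q\ge3$. It also shows that $H^2(G_F,-)$ is right exact, which gives the statement on corestriction. ∎

Let $\alpha\in B(Z)$ come from $a\in H^2(Z,\mu_n)$, and let $f\in P(D)$ have Kummer class $[f]\in H^1(D,\mu_n)$. With $\delta:H^2(Z,\mu_n)\to H^3_c(D,\mu_n)$ the boundary map, put
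$$\langle\alpha,f\rangle=\tfrac1n\,t_n([f]\cup\delta a)\in\mathbb Q/\mathbb Z.$$
This is continuous in $f$, because $\delta a$ is supported on a compact subset of $D$.

Moving the boundary map to the other factor, we get $\langle\alpha,f\rangle=\pm\frac1nt_n(\delta[f]\cup a)$, with $\delta[f]\in H^2_Z(\mathbb P^1,\mu_n)$. If $f$ is rational, then $\delta[f]$ is the cycle class of its divisor. In that case
$$\langle\alpha,f\rangle=\pm\sum_{y\in Z}\mathrm{ord}_y(f)\,\mathrm{inv}_y\,\alpha(y). \tag{3.1}$$
By density, the pairing does not depend on $a$.

**Proposition 3.3.** *This pairing induces an isomorphism $B(Z)\cong P(D)^\vee$.*

*Proof. Surjectivity.* Let $\chi$ be a character of finite order of $F^\times$, and let $b\in F$ with $|b|<1/r$. The cyclic algebra $(\chi,1-bz)$ lies in $B(Z)$. For a polynomial $f=\prod(1-x_iT)$ in $P(D)$, formula (3.1) gives
$$\langle(\chi,1-bz),f\rangle=\pm\chi\Big(\prod_i(1-bx_i)\Big)=\pm\chi(f(b)).$$
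By continuity, the outer equality holds for all $f\in P(D)$. These characters separate the points of the compact group $P(D)$, so they generate $P(D)^\vee$.

*Injectivity for $r=1$.* We use the following theorem [BN, Theorem A(1)]. Let $\mathcal V$ be a smooth $\mathcal O_F$-scheme with geometrically irreducible fibres. If a class in $\mathrm{Br}(\mathcal V_F)$ vanishes on $\mathcal V(\mathcal O_{F'})$ for every finite extension $F'/F$, then it is unramified along the special fibre.

Let $\alpha$ pair trivially with $P(D)$. Apply (3.1) to the function with divisor $y-(\deg y)\cdot0$. This shows that $\alpha(y)=0$ for every classical point $y\in Z$.

By [Hub, 3.2.1], the torsion cohomology of $Z$ is that of $\mathcal O_F[z]^h[1/p]$, where $h$ denotes henselisation along $p$. So $\alpha$ comes from $\mathrm{Br}(\mathcal V_F)$ for some connected affine $\mathcal V$, étale over $\mathbb A^1_{\mathcal O_F}$, with special fibre $\mathbb A^1_k$. We have $\mathcal V(\mathcal O_{F'})=Z(F')$.

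By the quoted theorem and purity for regular surfaces, the class extends to $\mathcal V$. Hence $\alpha$ comes from $\mathrm{Br}(\mathcal O_F\langle z\rangle)=\mathrm{Br}(k[z])=0$.

*Injectivity in general.* Choose $F'/F$ Galois, with group $G$, such that $r\in|F'^\times|$. Corestriction is adjoint to restriction, so Lemma 3.2 and the previous case give
$$B(Z)=B(Z_{F'})_G\cong\big(P(D_{F'})^G\big)^\vee=P(D)^\vee.\qquad ∎$$

## 4 Duality

Let $M$ be as in the statement of Theorem 4.4. The cup product, the evaluation $M^*\otimes^LM\to\mathbb Z$ and the trace define
$$\psi_X(M):R\Gamma(X_W,M^*\otimes^L\mathbb G)\to R\Gamma_c(X_W,M\otimes^L\mathbb G)^D.$$
This map is natural in $M$. By Proposition 2.6, it is also natural for restriction to open subsets. We write $\psi_X=\psi_X(\mathbb Z)$.

### 4.1 Descent

**Lemma 4.1.**

1. *If $\psi(M)$ is an equivalence on three of the open sets $U$, $V$, $U\cap V$, $U\cup V$, then it is one on the fourth. If it is an equivalence on each term of an increasing sequence of open sets, then it is one on their union.*
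2. *Let $\pi:Y\to X$ be a finite étale torsor under a finite group $G$, and suppose that $\psi_Y$ is an equivalence. Then $\psi_X(M)$ is an equivalence for the sheaf attached to any finitely generated $\mathbb Z[G]$-module $M$.*

*Proof.* Part (1) holds because the source and the target both satisfy Mayer–Vietoris and turn increasing unions into limits.

For (2), the module $\mathbb Z[G]$ corresponds to $\pi_*\mathbb Z$, and $\psi_X(\pi_*\mathbb Z)=\psi_Y$ by the compatibility of traces. So the claim holds for bounded complexes of finite free $\mathbb Z[G]$-modules.

Truncating a free resolution of $M$ gives such a complex $Q$ and a triangle $Q\to M\to M'[m]$. Here $M'$ is finitely generated and $m$ is as large as we like. The étale cohomological dimension of $X$ for arbitrary abelian sheaves is at most $5$, by §1.3. So for large $m$ the second map, which lies in $H^m(X,M^*\otimes^LM')$, is zero. Then $M$ is a direct summand of $Q$ in the derived category of étale sheaves on $X$. ∎

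### 4.2 Duality for proper curves

**Proposition 4.2.** *If $C$ is proper, then $\psi_C$ is an equivalence.*

*Proof.* By Lemma 4.1 and Remark 2.2, we may assume that $C$ is connected and has an $F$-point. Modulo $n$, the map $\psi_C$ is given by the pairings
$$H^q(C,\mu_n)\times H^{4-q}(C,\mu_n)\to\mathbb Z/n.$$
These are perfect by Poincaré duality and local Tate duality. So the cone $K$ of $\psi_C$ has uniquely divisible cohomology.

Tate's duality for abelian varieties gives $H^1(F,J)\cong J(F)^\vee$ [Mil, I.3.4]. By Proposition 3.1, the source and the target of $\psi_C$ then have abstractly isomorphic cohomology groups. Each is of the form
$$\mathbb Z^r\oplus\mathbb Z_p^s\oplus(\text{finite})\qquad\text{or}\qquad\mathbb Z^r\oplus(\mathbb Q_p/\mathbb Z_p)^s\oplus(\text{finite}).$$
Such a group contains no non-zero uniquely divisible subgroup. Moreover, its injective continuous endomorphisms have finite cokernel.

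We argue by ascending induction on $q$, on underlying groups. Suppose that $H^{q-1}(\psi_C)$ is bijective. Then $\ker H^q(\psi_C)=H^{q-1}(K)$ is uniquely divisible, hence zero. The cokernel is therefore finite. It embeds in $H^q(K)$, so it is zero as well. The open mapping theorem concludes the proof. ∎

### 4.3 Duality for the open disc

**Proposition 4.3.** *For $D=\{|T|<1\}$, the map $\psi_D$ is an equivalence.*

*Proof.* We omit $W$ and $\mathbb G$ from the notation. Let $Z=\mathbb P^1\setminus D$, and split $R\Gamma(\mathbb P^1)=E\oplus\widetilde{R\Gamma}(\mathbb P^1)$ using the centre of $Z$. By (2.1), $R\Gamma_c(D)$ is the fibre of $\widetilde{R\Gamma}(\mathbb P^1)\to\widetilde{R\Gamma}(Z)$. The compatibility of $\psi_D$ with $\psi_{\mathbb P^1}$ gives a morphism of fibre sequences
$$\begin{array}{ccccc}E&\to&R\Gamma(D)&\to&\widetilde{R\Gamma}(D)\\ \downarrow{\scriptstyle\gamma}&&\downarrow{\scriptstyle\psi_D}&&\downarrow{\scriptstyle\beta}\\ \widetilde{R\Gamma}(\mathbb P^1)^D&\to&R\Gamma_c(D)^D&\to&\widetilde{R\Gamma}(Z)^D[1].\end{array}$$
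We show that $\gamma$ and $\beta$ are equivalences.

*The map $\gamma$.* Its source and target lie in degrees $0$ and $1$. In degree $0$ it equals $H^0(\psi_{\mathbb P^1})$, which is an isomorphism.

Write $H^1(\mathbb P^1)=\mathbb Z\theta\oplus\mathbb Zh$, where $\theta$ generates $H^1(E)$ and $h$ generates the reduced part. By Proposition 4.2, the pairing on this lattice is unimodular. We have $\mathrm{tr}(\theta\cup\theta)=0$, because $H^4(F,\mu_n^{\otimes2})=0$ for all $n$. Hence $\mathrm{tr}(\theta\cup h)=\pm1$, and $H^1(\gamma)$ is an isomorphism.

*The map $\beta$.* Exhaust $D$ by closed discs $Z_m=\{|T|\le r_m\}$ with $r_m\in|\overline F^\times|$, and put $D_m=\mathbb P^1\setminus Z_m$. The $D_m$ form a basis of neighbourhoods of $Z$, and the maps $P(D_m)\to P(D_{m+1})$ are injective. By Lemma 3.2, the target of $\beta$ has cohomology
$$B(Z)^\vee\ \text{ in degree }0,\qquad\varprojlim P(D_m)^\vee\ \text{ in degree }2,$$
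and no other.

The source is $R\varprojlim\widetilde{R\Gamma}(Z_m)$. The tower of groups $H^0$ is pro-isomorphic to a tower of profinite groups. The tower of groups $B(Z_m)$ is surjective, by Proposition 3.3 with $z$ and $T$ exchanged. So no $\lim^1$ occurs, and the source has cohomology
$$P(D)\ \text{ in degree }0,\qquad\varprojlim B(Z_m)\ \text{ in degree }2.$$

All four groups are metrisable topological groups, so it suffices to identify $\beta$ on elements. The identification $\underline{\mathrm{Ext}}^1(A,\mathbb Z)=A^\vee$ is a Bockstein map. Consequently, to pair an $n$-torsion class with a second class, one lifts the first to cohomology modulo $n$, reduces the second modulo $n$, and applies $\frac1nt_n$ to their product.

For $f\in P(D)$ and $\alpha\in B(Z)$, this gives $\beta(f)(\alpha)=\pm\langle\alpha,f\rangle$. For $\alpha=(\alpha_m)$ in $\varprojlim B(Z_m)$ and $f\in P(D_m)$, the boundary of $f$ is supported on $Z_m$, and we get $\beta(\alpha)(f)=\pm\langle\alpha_m,f\rangle$. Both maps are isomorphisms by Proposition 3.3. ∎

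### 4.4 The main result

**Theorem 4.4.** *Let $X$ be a curve, and let $M$ be a bounded complex of étale sheaves whose cohomology sheaves are locally constant and finitely generated. Then*
$$\psi_X(M):R\Gamma(X_W,M^*\otimes^L\mathbb G)\to R\underline{\mathrm{Hom}}\big(R\Gamma_c(X_W,M\otimes^L\mathbb G),\mathbb Z[-2]\big)$$
*is an equivalence.*

*Proof.* We first take $M=\mathbb Z$. An annulus $\{r<|z|<1\}$ with $r\in|F^\times|$ is the intersection of two copies of the open unit disc which cover $\mathbb P^1$. So $\psi$ is an equivalence for it, by Lemma 4.1 and Propositions 4.2 and 4.3.

We may assume that $X$ is connected and not proper. Let $Z\subset X$ be compact. Choose an affinoid neighbourhood $V$ of $Z$ and embed it in a smooth projective curve $C$. Its boundary $\Sigma$ is a finite set of points of type 2, and $V\setminus\Sigma$ is a union of connected components of $C\setminus\Sigma$. Let $U$ be the union of the finitely many components which meet $Z$.

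The curve $X$ is an increasing union of such sets $U$. By Lemma 4.1, it suffices to prove that $\psi_U$ is an equivalence after a finite Galois extension of $F$.

By the semistable reduction theorem, after such an extension $U$ is a wide open curve (see [Ber1, Ch. 4] and [Col]). That is, it has finitely many ends, and they have disjoint neighbourhoods
$$A_i\cong\{r_i<|z|<1\},\qquad r_i\in|F^\times|,$$
with $|z|\to1$ at the end. Glue the disc $D_i=\{|z|>r_i\}\subset\mathbb P^1$ to $U$ along $A_i$. The result is a compact curve without boundary, hence a proper curve $C'$, and
$$C'=U\cup\coprod D_i,\qquad U\cap\coprod D_i=\coprod A_i.$$
The theorem holds for $C'$, for the $D_i$ and for the $A_i$. So it holds for $U$.

For general $M$, we reduce by truncation to the case of a sheaf. Every point then has an open neighbourhood on which $M$ becomes constant over a finite étale Galois cover. By Lemma 4.1(2) and the case already proved, $\psi(M)$ is an equivalence on all open subsets of such a neighbourhood. By Lemma 4.1(1) and induction, the same holds for a finite union of such neighbourhoods, and hence for $X$. ∎

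**Corollary 4.5.** *Let $A$ be a finite locally constant sheaf on a curve $X$, killed by $n$, and put $A'=\mathcal Hom(A,\mu_n^{\otimes2})$. Then $H^q_{\text{ét}}(X,A')$ is the Pontryagin dual of the discrete group $H^{4-q}_{\text{ét},c}(X,A)$. Here $p$ may divide $n$.*

*Proof.* Take $M=\mathcal Hom(\mu_n,A)$. Then $M\otimes^L\mathbb G=A[1]$ and $M^*\otimes^L\mathbb G=A'$. Now apply Lemma 2.1. ∎

**Corollary 4.6.** *For every compact subset $Z$ of a curve $X$, for instance a single point of any type, we have $R\Gamma_Z(X_W,\mathbb G)\cong R\Gamma(Z_W,\mathbb G)^D$.*

*Proof.* Apply the theorem to $X$ and to $X\setminus Z$, and use (2.1). ∎

Now let $X$ be connected and not proper, and put $\mathrm{Pic}_c(X)=H^1_c(X_W,\mathbb G)$. We check that its elements are the line bundles on $X$ trivialised outside a compact set.

A class supported on $Z$ can be computed, by excision, on a projective curve $C$ containing a neighbourhood of $Z$. It is then a $\varphi$-invariant class of pairs $(\mathcal L,\tau)$, where $\mathcal L$ is a line bundle on $C_L$ and $\tau$ trivialises it off $Z_L$. Restrict $\tau$ to one classical point outside $Z$ on each component of $C$. This gives a $\varphi$-invariant $L$-point of a rigidified Picard scheme, hence an $F$-point. So $\mathcal L$ descends to $F$, and so does its invariant section $\tau$.

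In particular, each classical point $y\in X$ has a class $[y]\in\mathrm{Pic}_c(X)$.

**Corollary 4.7.** *Let $X$ be a connected curve which is not proper.*

1. *There is a unique isomorphism $\mathrm{Br}(X)\cong\mathrm{Hom}(\mathrm{Pic}_c(X),\mathbb Q/\mathbb Z)$ such that the character attached to $\alpha$ sends $[y]$ to $\mathrm{inv}_y\,\alpha(y)$. Here $\mathrm{Hom}$ is taken in condensed groups and $\mathbb Q/\mathbb Z$ is discrete. The map $\mathrm{Br}(X)\to\prod_y\mathrm{Br}(F(y))$ is injective.*
2. *Let $\mathcal O(X)^1$ be the group of analytic functions of absolute value $1$. Then*
$$\mathcal O(X)^1\cong H^3_c(X_W,\mathbb G)^\vee,\qquad\mathcal O(X)^\times/\mathcal O(X)^1\cong\underline{\mathrm{Hom}}(H^2_c(X_W,\mathbb G),\mathbb Z).$$

*Proof.* (1) For $Z\subset X$ compact, write
$$H^q_Z=H^q_Z(X_W,\mathbb G),\qquad N_Z=H^1(Z_W,\mathbb G)/\text{torsion},\qquad B_Z=H^2(Z_W,\mathbb G).$$
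By Proposition 2.4 and Corollary 4.6, we have an exact sequence and a monomorphism
$$0\to B_Z^\vee\to H^1_Z\to\underline{\mathrm{Hom}}(N_Z,\mathbb Z)\to0,\qquad\underline{\mathrm{Ext}}^1(N_Z,\mathbb Z)\hookrightarrow H^2_Z. \tag{4.1}$$
Since $\mathrm{Pic}(Z)$ is torsion, we have $\mathrm{Br}(Z)=H^2(Z,\mathbb Q/\mathbb Z(1))$. The Weil-étale Kummer sequence then gives
$$0\to N_Z\otimes\mathbb Q/\mathbb Z\to\mathrm{Br}(Z)\to B_Z\to0.$$

The cup product defines $e_Z:\mathrm{Br}(Z)\to\mathrm{Hom}(H^1_Z,\mathbb Q/\mathbb Z)$. We normalise its sign so that $e_Z(\alpha)([y])=\mathrm{inv}_y\,\alpha(y)$. Up to sign, it induces the identity on $B_Z$ and the evaluation map
$$N_Z\otimes\mathbb Q/\mathbb Z\to\mathrm{Hom}(\underline{\mathrm{Hom}}(N_Z,\mathbb Z),\mathbb Q/\mathbb Z). \tag{4.2}$$

As $N_Z$ is countable, a character of $\underline{\mathrm{Hom}}(N_Z,\mathbb Z)$ factors through its image in $\mathrm{Hom}(N_0,\mathbb Z)$, for some finitely generated $N_0\subset N_Z$. So it comes from $N_0\otimes\mathbb Q/\mathbb Z$. Thus (4.2) and $e_Z$ are surjective, and they have the same kernel.

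Let $Z\subset U\subset Z'$ with $U$ open and $Z'$ compact. We claim that $\ker e_{Z'}\to\ker e_Z$ is zero. The map $H^2_Z\to H^2_{Z'}$ factors through $H^2_c(U_W,\mathbb G)$, which is discrete by Corollary 2.5. On the other hand, $\underline{\mathrm{Ext}}^1(N_Z,\mathbb Z)$ is a quotient of the connected compact group $N_Z^\vee$. By (4.1), the map
$$\underline{\mathrm{Ext}}^1(N_Z,\mathbb Z)\to\underline{\mathrm{Ext}}^1(N_{Z'},\mathbb Z)$$
is therefore zero. So every homomorphism $N_Z\to\mathbb Z/n$ lifts to $\mathbb Z$ after composition with $N_{Z'}\to N_Z$.

If $h\otimes\frac1n\in\ker e_{Z'}$, then every homomorphism $N_{Z'}\to\mathbb Z$ sends $h$ into $n\mathbb Z$. Hence the image of $h$ in $N_Z$ is killed by every homomorphism to $\mathbb Z/n$, so it lies in $nN_Z$. This proves the claim.

Passing to the limit over an exhaustion, we obtain
$$\varprojlim_Z\mathrm{Br}(Z)\cong\mathrm{Hom}(\mathrm{Pic}_c(X),\mathbb Q/\mathbb Z).$$
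The left side is $\mathrm{Br}(X)$, because $\lim^1\mathrm{Pic}(Z)=0$ by Proposition 2.4(3).

It remains to show that a character $\chi$ which kills every $[y]$ is zero. Let $(\mathcal L,\tau)$ be supported on $Z$. View it on a projective curve $C$ containing an affinoid neighbourhood $V'$ of $Z$. After discarding components, we may assume that every component of $C$ meets $Z$. Choose an affinoid $V\subset C\setminus Z$ containing $C\setminus V'$.

There are rational sections $\sigma_j$ of $\mathcal L$ which converge to $\tau$ on $V$. For large $j$, the divisor of $\sigma_j$ is supported in $V'$. Its class differs from $(\mathcal L,\tau)$ by the boundary of $\sigma_j/\tau\in\mathcal O(C\setminus V')^\times$, and $\sigma_j/\tau$ tends to $1$. By continuity, $\chi(\mathcal L,\tau)=0$.

(2) By the theorem and Corollary 2.5, there is an exact sequence
$$0\to H^3_c(X_W,\mathbb G)^\vee\to\mathcal O(X)^\times\to\underline{\mathrm{Hom}}(H^2_c(X_W,\mathbb G),\mathbb Z)\to0.$$
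The left term is compact and the right term has no non-zero compact subgroup. So the left term is the maximal compact subgroup of $\mathcal O(X)^\times$. This subgroup is $\mathcal O(X)^1$, because closed bounded subsets of $\mathcal O(X)$ are compact. ∎

In particular, the kernel of $\mathrm{Br}(F)\to\mathrm{Br}(X)$ is cyclic, of order the greatest common divisor of the degrees of the classical points of $X$. For projective curves this is Lichtenbaum's index theorem.

**Example 4.8.** Let $X=\mathbb P^1$ and let $M$ be a Galois lattice. The cohomology of $M\otimes\mathbb G$ is the sum of the cohomology of $W_F$ with coefficients in $M\otimes\overline L^\times$ and in $M[-1]$. Theorem 4.4 then exchanges the complexes which appear in Theorem A.

**Example 4.9.** Let $X$ be the analytic affine line. By (2.1), $\mathrm{Pic}_c(X)$ is the product of $\mathbb Z$ and the group of germs of functions at $\infty$ with value $1$. The logarithm identifies the second factor with the $F$-vector space of convergent series $\sum_{j\ge1}b_jT^j$. A classical point $y$ corresponds to its degree and to the series with $b_j=\pm\mathrm{Tr}_{F(y)/F}(y^j)/j$.

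Corollary 4.7 therefore gives
$$\mathrm{Br}(\mathbb A^{1,\mathrm{an}})\cong\mathbb Q/\mathbb Z\ \oplus\ z\,\mathcal O(\mathbb A^{1,\mathrm{an}}).$$
The class attached to a pair $(c,h)$ is the unique one whose invariants are
$$y\longmapsto[F(y):F]\,c+\big(\mathrm{Tr}_{F(y)/\mathbb Q_p}\,h(y)\bmod\mathbb Z_p\big).$$
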